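# A short proof of the existence of insensitizing controls for the stabilized Kuramoto–Sivashinsky system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the insensitizing control theorem of Bhandari and Hernández-Santamaría. It uses no Carleman estimate, no spectral asymptotics and no earlier controllability result, and it treats all sentinels at once. The control for the linearized problem is an explicit series obtained from Taylor's formula. The proof also gives smooth controls, and shows that one control suffices when the sentinel observes only one component.

## 1. The theorem

Let $T,\gamma>0$, $\beta\in\mathbb R$, $\alpha\in[0,1]$ and $Q=(0,T)\times(0,1)$. Let $\omega,\mathcal O\subset(0,1)$ be open. Consider in $Q$ the system

$$
\begin{cases}
y_t+y_{xxxx}+\gamma y_{xx}+yy_x=z_x+h_1\mathbf 1_\omega+\xi_1,\\
z_t-z_{xx}+\beta z_x=y_x+h_2\mathbf 1_\omega+\xi_2,\\
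y=y_x=z=0\ \text{ at }x=0,1,\qquad (y,z)(0)=\tau(\bar y_0,\bar z_0),
\end{cases}\tag{1}
$$

the sentinel

$$
J_\tau=\frac12\int_0^T\!\!\int_{\mathcal O}\big(\alpha y^2+(1-\alpha)z^2\big)\,dx\,dt,
$$

and the backward system

$$
\begin{cases}
-p_t+p_{xxxx}+\gamma p_{xx}-yp_x=-q_x+\alpha y\mathbf 1_{\mathcal O},\\
-q_t-q_{xx}-\beta q_x=-p_x+(1-\alpha)z\mathbf 1_{\mathcal O},\\
p=p_x=q=0\ \text{ at }x=0,1,\qquad (p,q)(T)=0.
\end{cases}\tag{2}
$$

Solutions are taken in the energy space $X$ defined in Section 2.

**Theorem.** *Assume $\omega\cap\mathcal O\ne\emptyset$. There are $C_0,\delta>0$ such that, for every $\alpha\in[0,1]$ and every $\xi=(\xi_1,\xi_2)$ with*

$$
\|e^{C_0/t}\xi\|_{L^2(Q)^2}\le\delta,
$$

*there is a control $h=(h_1,h_2)\in L^2((0,T)\times\omega)^2$ with the following properties.*

**(a)** *For $\tau=0$, system (1)–(2) has a unique solution, and $p(0)=q(0)=0$.*

**(b)** *$\partial_\tau J_\tau|_{\tau=0}=0$ for all $\bar y_0,\bar z_0\in L^2(0,1)$.*

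**(c)** *$h\in C^\infty(\overline Q)^2$, and $h$ is supported in $[0,T]\times(\omega\cap\mathcal O)$.*

**(d)** *$h_2=0$ if $\alpha=0$, and $h_1=0$ if $\alpha=1$.*

*The constant $C_0$ depends only on $\beta$ and $\gamma$.*

### Previous results

Parts (a) and (b) are the main results of Bhandari and Hernández-Santamaría [1], and theirs is the only proof I know. It establishes three Carleman inequalities for a $4\times4$ adjoint system, one each for $\alpha=0$, $\alpha=1$ and $0<\alpha<1$. These rest on Carleman estimates for the heat equation, for the fourth-order equation, and for the $x$-derivatives of their solutions. The estimates for the derivatives come from Cerpa, Mercado and Pazoto [4] and Carreño and Cerpa [3], who controlled the stabilized system with one force. For periodic boundary conditions, Kumar and Majumdar [9] obtained null controllability with one force and cost $Ce^{C/T}$ by the moment method.

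### What is new

The main contribution is the proof. Its only PDE inputs are the energy estimate and the analyticity of the semigroup. All the Carleman and observability inequalities are replaced by one identity, Lemma 1.

The proof also gives more. The comparisons below refer to the arXiv version of [1].

* Parts (c) and (d) are not in [1]. For $\alpha\in\{0,1\}$, part (d) answers the question on the number of controls raised in its last section.
* The theorem in [1] is stated with the weight $e^{C/t}$. The argument written there uses weights of size $e^{C/t^m}$, with $m\ge2$ for $\alpha=0$ and $m>3$ for $\alpha=1$. We obtain the stated weight for every $\alpha$.

### Credit for ideas

Power series in $x$ combined with Gevrey functions of $t$ go back to Holmgren. In control theory this circle of ideas appears in Jones [7], Littman [10], and the flatness method of Martin, Rosier and Rouchon [12]. Reading off a control from a local correction of the state is the idea of the fictitious control method [5, 6]. The geometric splitting of time is a form of the source term method of Liu, Takahashi and Tucsnak [11]. The passage from (a) to (b) is classical [2]. We use these ideas, but no theorem from these papers.

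## 2. Notation and standard facts

Let $H=L^2(0,1)^2$, with norm $\|\cdot\|$ and inner product $\langle\cdot,\cdot\rangle$. Put

$$
V=H^2_0(0,1)\times H^1_0(0,1),\qquad X=C([0,T];H)\cap L^2(0,T;V).
$$

Let $e_1,e_2$ be the standard basis of $\mathbb R^2$. Fix $\eta\in C_c^\infty(\omega\cap\mathcal O)$ with $\int\eta=1$. Constants $C$ depend only on $T,\beta,\gamma,\eta$, and constants $C_m$ depend also on $m$. Set

$$
L_1=\partial_t+\partial_x^4+\gamma\partial_x^2,\qquad L_2=\partial_t-\partial_x^2+\beta\partial_x,\qquad L(y,z)=(L_1y-z_x,\ L_2z-y_x).
$$

Write $L=\partial_t+A$ and $L^*=-\partial_t+A^*$, where $A$ and $A^*$ have domain $(H^4\times H^2)\cap V$. Let

$$
D=\mathbf 1_{\mathcal O}\operatorname{diag}(d_1,d_2),\qquad(d_1,d_2)=(\alpha,1-\alpha),\qquad N(Y,Z)=(Y_1\,\partial_xZ_1,\ 0).
$$

For $Y=(y,z)$, $P=(p,q)$, $\tau=0$ and $h$ supported in $\omega$, system (1)–(2) reads

$$
LY=\xi-N(Y,Y)+h,\qquad L^*P=N(Y,P)+DY,\qquad Y(0)=P(T)=0.\tag{3}
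$$

Since $H^1(0,1)\subset L^\infty(0,1)$, we have

$$
\|N(Y,Z)\|_{L^2(0,T;H)}\le C\|Y\|_X\|Z\|_X.\tag{4}
$$

Each of $A$ and $A^*$ is the sum of the positive self-adjoint operator $\operatorname{diag}(\partial_x^4,-\partial_x^2)$, whose form domain is $V$, and a bounded operator $V\to H$. This gives two standard facts. For the first, see [8, Ch. IX].

**Analyticity.** The semigroups $S(t)=e^{-tA}$ and $S^*(t)=e^{-tA^*}$ extend holomorphically to $\operatorname{Re}t>0$. They are bounded on bounded subsets of the sector $|\arg t|\le\pi/6$.

**Energy estimate.** For $F\in L^2(0,T;H)$ and $Y_0\in H$, the problem $LY=F$, $Y(0)=Y_0$ has a unique solution in $X$, and $\|Y\|_X\le C(\|Y_0\|+\|F\|_{L^2})$. The same holds backward in time for $L^*$, and on subintervals. Such solutions satisfy

$$
\int_a^b\big(\langle L^*P,Y\rangle-\langle P,LY\rangle\big)\,dt=\langle P(a),Y(a)\rangle-\langle P(b),Y(b)\rangle.\tag{5}
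$$

If $U=(y,z)$ and $AU$ lie in $(H^s)^2$ with $s\ge2$, then $y_{xxxx}\in H^{s-2}$ and $z_{xx}\in H^{s-1}$, so $U\in(H^{s+1})^2$. By induction, $\operatorname{dom}A^m$ embeds in $(H^{m+1})^2$. Hence every *free solution* $U(t)=S(t)U_0$ is holomorphic in $\operatorname{Re}t>0$ with values in $C^m([0,1])^2$, for every $m$.

We fix the constants

$$
M=(2+\gamma)(2+|\beta|),\qquad \rho=16M^2,\qquad K=8\rho+1,\qquad R=27K,\qquad C_0=2R.
$$

## 3. Recovering a free solution from one component

For $r,x\in[0,1]$ let

$$
\pi_n(r,x)=(r-x)^n-(1-r)(-x)^n-r(1-x)^n.
$$

Then $\pi_0=\pi_1=0$, and $|\partial_x^i\pi_n|\le2n^i$ for $n\ge2$.

**Lemma 1.** *Let $j\in\{1,2\}$. There are vectors $c_{nik}\in\mathbb R^2$, indexed by $n\ge2$, $0\le i\le5$ and $k\ge0$ with $i+2k\le n+2$, such that $\sum_{i,k}|c_{nik}|\le M^n$ and the following holds. For every free solution $U$, with $u=\partial_xU_j$,*

$$
U(t,r)=\sum_{n,i,k}\frac{\pi_n(r,x)}{n!}\,c_{nik}\,\partial_x^i\partial_t^ku(t,x).\tag{6}
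$$

*The series converges absolutely and uniformly for $r,x\in[0,1]$ and $t$ in compact subsets of $(0,\infty)$.*

**Proof.** The equation $LU=0$ says that $\partial_xU_2=L_1U_1$ and $\partial_xU_1=L_2U_2$. Hence

$$
\partial_x^2U=(u_x,\,L_1u)\quad\text{if }j=1,\qquad \partial_x^2U=(L_2u,\,u_x)\quad\text{if }j=2.\tag{7}
$$

It also follows that $L_1L_2-\partial_x^2$ annihilates $U_1$ and $U_2$, and therefore $u$. Written out, this is

$$
\partial_x^6u=\big(\beta\partial_x^5-\gamma\partial_x^4+\beta\gamma\partial_x^3-\partial_x^2\big)u+\big(\partial_x^4+(\gamma-1)\partial_x^2+\beta\partial_x\big)u_t+u_{tt}.\tag{8}
$$

Give $\partial_x^i\partial_t^k$ the weight $i+2k$. Every term on the right of (8) has $i\le5$ and weight at most $6$. The absolute values of the coefficients sum to at most $M$.

We claim that, with coefficients as in the statement,

$$
\partial_x^nU=\sum_{i,k}c_{nik}\,\partial_x^i\partial_t^ku\qquad(n\ge2).\tag{9}
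$$

For $n=2$ this is (7). To pass from $n$ to $n+1$, apply $\partial_x$ and eliminate each $\partial_x^6\partial_t^ku$ by (8). This raises weights by at most one, and multiplies the sum of the norms of the coefficients by at most $M$. The claim follows.

For $t$ in a compact subset of $(0,\infty)$, Cauchy's inequalities give $B\ge1$ such that $|\partial_x^i\partial_t^ku|\le B^{k+1}k!$ for $i\le5$ and all $k$. Therefore

$$
\frac{|\partial_x^nU|}{n!}\le\frac1{n!}\sum_{i,k}|c_{nik}|\,|\partial_x^i\partial_t^ku|\le M^nB^{n+1}\,\frac{\lfloor n/2+1\rfloor!}{n!},
$$

and the right side is summable in $n$. So the Taylor remainders tend to zero, and

$$
U(t,r)=\sum_{n\ge0}\frac{(r-x)^n}{n!}\,\partial_x^nU(t,x).
$$

Subtract the corresponding expansion of $(1-r)U(t,0)+rU(t,1)$, which is zero by the boundary conditions. This replaces $(r-x)^n$ by $\pi_n(r,x)$, so the terms $n=0,1$ disappear. Inserting (9) gives (6). ∎

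## 4. An explicit null control

We now integrate (6) by parts against a suitable test function.

**Lemma 2.** *Let $j\in\{1,2\}$, $0\le a<b\le T$ and $\Phi\in H$. There is $\psi\in C^\infty(\mathbb R^2)$, linear in $\Phi$ and supported in $[a,b]\times\operatorname{supp}\eta$, such that the solution of*

$$
L^*P=\psi_xe_j\ \text{ on }(a,b),\qquad P(b)=\Phi
$$

*satisfies $P(a)=0$. Moreover, $\|\psi\|_{C^m}\le C_me^{K/(b-a)}\|\Phi\|$ for every $m$.*

**Proof.** By translation we may take $(a,b)=(0,\ell)$.

*Step 1: the test function.* For $0<t<\ell$ put

$$
g(t)=\exp\Big(-\frac\rho t-\frac\rho{\ell-t}\Big),\qquad W(t)=\frac{g(t)}{\int_0^\ell g}\,S^*(\ell-t)\Phi,
$$

and put $W=0$ elsewhere. Integrating over the middle half of $(0,\ell)$ gives $\int_0^\ell g\ge\frac\ell2e^{-8\rho/\ell}\ge\frac12e^{-K/\ell}$.

Let $d=\min(t,\ell-t)$. For complex $w$ with $|w-t|\le d/2$,

$$
\operatorname{Re}\frac1w\ge\frac1{2t},\qquad \operatorname{Re}\frac1{\ell-w}\ge\frac1{2(\ell-t)},\qquad|\arg(\ell-w)|\le\frac\pi6.
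$$

Thus $|g(w)|\le e^{-\rho/(2d)}$ and $\|S^*(\ell-w)\|\le C$ on this disc. Cauchy's inequality gives

$$
\|\partial_t^kW(t)\|\le Ce^{K/\ell}\,k!\,(2/d)^k\,e^{-\rho/(2d)}\|\Phi\|.
$$

All derivatives tend to zero at both endpoints, so $W\in C^\infty(\mathbb R;H)$.

Since $e^{-s}\le k!\,s^{-k}$ for $s>0$ and $\rho=16M^2$, every integer $\nu\ge2k$ satisfies

$$
k!\,(2/d)^ke^{-\rho/(2d)}\le (k!)^2\Big(\frac4\rho\Big)^k\le\frac{(2k)!}{(2M)^{2k}}\le e^{2M}\frac{\nu!}{(2M)^\nu}.
$$

The last step uses $(2k)!\le\nu!/(\nu-2k)!$ and $(2M)^{\nu-2k}/(\nu-2k)!\le e^{2M}$. Hence

$$
\|\partial_t^kW(t)\|\le Ce^{K/\ell}\frac{\nu!}{(2M)^\nu}\|\Phi\|\qquad\text{whenever }2k\le\nu.\tag{10}
$$

*Step 2: the control.* Define

$$
\psi(t,x)=\sum_{n,i,k}\frac{(-1)^{i+k}}{n!}\int_0^1\partial_x^i\big[\eta(x)\pi_n(r,x)\big]\;c_{nik}\cdot\partial_t^kW(t,r)\,dr.\tag{11}
$$

Apply a derivative of order at most $m$ to each term. The bracket then carries at most $m+5$ derivatives, so it is bounded by $C_mn^{m+5}$. The derivative of $W$ is bounded by (10) with $\nu=n+2m+2$. The terms with a given $n$ therefore contribute at most

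$$
C_mn^{m+5}\,\frac{M^n}{n!}\,\frac{(n+2m+2)!}{(2M)^n}\,e^{K/\ell}\|\Phi\|\le C_m\frac{n^{3m+7}}{2^n}\,e^{K/\ell}\|\Phi\|.
$$

This is summable in $n$. So $\psi$ is smooth and satisfies the stated bounds. Its linearity and support are clear from (11).

*Step 3: verification.* Let $U(t)=S(t)U_0$, where $U_0\in S(\varepsilon)H$ for some $\varepsilon>0$. Such $U_0$ are dense in $H$, and for them (6) converges uniformly for $t\in[0,\ell]$. Since $\langle U(t),S^*(\ell-t)\Phi\rangle=\langle U(\ell),\Phi\rangle$ and $\int\eta=1$,

$$
\langle U(\ell),\Phi\rangle=\int_0^\ell\!\!\int_0^1\!\!\int_0^1\eta(x)\,U(t,r)\cdot W(t,r)\,dr\,dx\,dt.
$$

Insert (6), and integrate each term by parts $i$ times in $x$ and $k$ times in $t$. There are no boundary terms. By (11),

$$
\langle U(\ell),\Phi\rangle=\int_0^\ell\!\!\int_0^1\psi\,\partial_xU_j\,dx\,dt=-\int_0^\ell\langle\psi_xe_j,U\rangle\,dt.
$$

Now (5) gives $\langle P(0),U_0\rangle=0$. By density, $P(0)=0$. ∎

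## 5. The linear cascade

Let $E$ be the Banach space of pairs $f=(F,G)$ with

$$
\|f\|_E=\|e^{2R/t}f\|_{L^2(0,T;H\times H)}<\infty.
$$

**Lemma 3.** *There is a linear map $f\mapsto(Y,P,h)$ on $E$ such that $h$ is smooth and supported in $[0,T]\times\operatorname{supp}\eta$,*

$$
LY=F+h,\qquad L^*P=G+DY,\qquad Y(0)=P(T)=P(0)=0,\tag{12}
$$

*and, for every $m$,*

$$
\|e^{R/t}Y\|_X+\|e^{R/t}P\|_X+\|h\|_{C^m}\le C_m\|f\|_E.\tag{13}
$$

**Proof.** Choose $j$ with $d_j\ge\frac12$.

*Step 1: sources that vanish near $t=0$.* Let $0<a<b<T$, and suppose that $f=0$ on $(0,b)$. Solve the uncontrolled problems

$$
L\widehat Y=F,\quad\widehat Y(0)=0,\qquad\quad L^*\widehat P=G+D\widehat Y,\quad\widehat P(T)=0.
$$

Then $\widehat Y=0$ on $[0,b]$. Take $\psi$ from Lemma 2 with $\Phi=\widehat P(b)$, and set

$$
\Theta=d_j^{-1}\psi_xe_j,\qquad Y=\widehat Y+\Theta,\qquad h=L\Theta.\tag{14}
$$

Then $LY=F+h$. Since $\operatorname{supp}\eta\subset\mathcal O$, we also have $D\Theta=\psi_xe_j$.

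Let $P$ solve $L^*P=G+DY$ with $P(T)=0$. On $[b,T]$ it equals $\widehat P$, and on $(0,b)$ it solves $L^*P=\psi_xe_j$. Lemma 2 gives $P(a)=0$, and hence $P=0$ on $[0,a]$.

Thus (12) holds, and $Y,P,h$ all vanish on $[0,a]$. Lemma 2 and the energy estimate give

$$
\|Y\|_X+\|P\|_X+\|h\|_{C^m}\le C_me^{K/(b-a)}\|f\|_{L^2}.\tag{15}
$$

*Step 2: general sources.* For $n\ge0$ let $t_n=(3/4)^nT$ and $f_n=f\,\mathbf 1_{(t_{n+1},t_n)}$. Then $\|f_n\|_{L^2}\le e^{-2R/t_n}\|f\|_E$. Apply Step 1 to $f_n$ with

$$
a=t_{n+2}=\tfrac9{16}t_n,\qquad b=t_{n+1},\qquad b-a=\tfrac3{16}t_n.
$$

The resulting triple vanishes for $t\le a$, and $e^{R/t}\le e^{R/a}$ for $t\ge a$. By (15) and $R=27K$, the left side of (13) for this triple is at most

$$
C_m\exp\Big(\frac{16R}{9t_n}+\frac{16K}{3t_n}-\frac{2R}{t_n}\Big)\|f\|_E=C_m\exp\Big(-\frac{2K}{3t_n}\Big)\|f\|_E.
$$

These bounds are summable in $n$. The sum of the triples is linear in $f$ and satisfies (12) and (13). ∎

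## 6. Proof of the theorem

**Parts (a) and (c).** Write $(Y_f,P_f,h_f)$ for the triple given by Lemma 3. Define the bilinear map

$$
\mathcal B(f,f')=\big(-N(Y_f,Y_{f'}),\ N(Y_f,P_{f'})\big).
$$

Since $e^{2R/t}N(Y,Z)=N(e^{R/t}Y,e^{R/t}Z)$, estimates (4) and (13) give a constant $C_*$ such that

$$
\|\mathcal B(f,f')\|_E\le C_*\|f\|_E\|f'\|_E.
$$

Take $\delta\le1/(8C_*)$. As $C_0=2R$, the hypothesis says that $\|(\xi,0)\|_E\le\delta$. The map

$$
f\longmapsto(\xi,0)+\mathcal B(f,f)
$$

sends the closed ball of radius $2\delta$ in $E$ into itself, with Lipschitz constant at most $4C_*\delta\le\frac12$. Let $f$ be its fixed point. By (12), the triple $(Y,P,h)=(Y_f,P_f,h_f)$ solves (3) with $P(0)=0$. Lemma 3 also gives (c).

For uniqueness, let $Y,Y'\in X$ solve (1) with the same data, and let $Z=Y-Y'$. Then $\|LZ\|\le C(\|Y\|_V+\|Y'\|_V)\|Z\|_V$. Testing with $Z$ gives

$$
\tfrac{d}{dt}\|Z\|^2\le C\big(1+\|Y\|_V^2+\|Y'\|_V^2\big)\|Z\|^2,
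$$

so $Z=0$ by Gronwall's lemma. The same argument applies to (2).

**Part (b).** Keep $h$ fixed. Put $Z_0=(\bar y_0,\bar z_0)$ and $\Gamma F(t)=\int_0^tS(t-s)F(s)\,ds$. System (1) is the equation

$$
Y^\tau+\Gamma N(Y^\tau,Y^\tau)=\Gamma(\xi+h)+\tau S(\cdot)Z_0\qquad\text{in }X.
$$

We have $\|Y\|_X\le C\delta$. After decreasing $\delta$, estimate (4) shows that the derivative of the left side at $Y$ is within $\frac12$ of the identity. By the inverse function theorem, $Y^\tau$ exists for small $\tau$ and is differentiable in $\tau$. Its derivative $Z$ at $\tau=0$ solves

$$
LZ=-\big((yZ_1)_x,\ 0\big),\qquad Z(0)=Z_0.
$$

Using (3) and (5), we obtain

$$
\partial_\tau J_\tau\big|_{\tau=0}=\int_0^T\langle DY,Z\rangle\,dt=\langle P(0),Z_0\rangle-\iint_Q(p\,y\,Z_1)_x\,dx\,dt=0.
$$

This completes the proof of the theorem of [1].

**Part (d).** We used only two properties of $\Theta$ in (14): it is a fixed linear differential operator applied to $\psi$, and $D\Theta=\psi_xe_j$. When $\alpha\in\{0,1\}$, the second property leaves one component of $\Theta$ free. We may therefore choose instead

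$$
\begin{aligned}
\alpha=0:&\quad\Theta=(L_2\psi,\ \psi_x),&\quad h=L\Theta&=(L_1L_2\psi-\psi_{xx},\ 0),\\
\alpha=1:&\quad\Theta=(\psi_x,\ L_1\psi),&\quad h=L\Theta&=(0,\ L_1L_2\psi-\psi_{xx}).
\end{aligned}
$$

The rest of the proof is unchanged. ∎
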